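\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\step}[1]{\medskip\noindent{\em (Step #1)}}

\title{The random Arnold Conjecture for quasiperiodic symplectic maps: twist and resonance}
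\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pelayo and Rezakhanlou proposed a random Conley--Zehnder Theorem and studied it for quasiperiodic twist maps. We prove that when the frequencies are nonresonant, every smooth exact quasiperiodic twist map of $\bR^{2d}$ has a relatively dense set of fixed points, for every phase. No nondegeneracy or Diophantine condition is needed, and almost every frequency matrix is nonresonant. For $d\geq2$, neither twist nor nonresonance can be dropped. Without twist, the conjecture holds for all smooth Hamiltonians if and only if there is at most one aperiodic direction. With twist, it fails for some resonant frequencies, already in dimension four.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conley--Zehnder Theory: from periodic to random}

A Hamiltonian diffeomorphism of the torus $\bT^{2d}$ has at least $2d+1$ fixed points with contractible orbits. This case of the Arnold Conjecture was proved by Conley and Zehnder \cite{CZ}. On $\bR^{2d}$ it says that a spatially periodic Hamiltonian has $1$-periodic orbits in every period cell.

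After treating random twist maps of a strip \cite{PR18}, Pelayo and Rezakhanlou \cite{PR23} asked whether periodicity can be replaced by stationarity. Their \emph{Meta-Goal} predicts infinitely many fixed points, almost surely, for a stationary ergodic symplectic map that is homologous to the identity and has bounded displacement of mean zero. Their main theorem \cite[Theorems 2.5 and 5.2]{PR23} concerns quasiperiodic twist maps, whose fixed points are the critical points of a generating function.

Two comments on that theorem are needed. First, its proof obtains a positive density of fixed points from \cite[Theorem 5.1]{PR23}, which presupposes a \emph{nondegenerate} critical point for some phase. Second, its integrability hypothesis on the correlation function, taken literally, holds for no nonzero quasiperiodic displacement, because such correlations do not decay. What the argument uses is a quasiperiodic generating function. So the existence of fixed points for almost every phase was not settled there without a nondegeneracy assumption.

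\subsection{Goal of this paper}

We prove existence for all smooth exact twist maps with nonresonant frequencies. The conclusion holds for every phase, and gives a fixed point in every ball of a fixed radius.

One would like to remove both twist and nonresonance. We show that neither can be removed when $d\geq2$, and we determine all frequency matrices for which twist is unnecessary. For almost every frequency matrix with more than $2d$ rows, the Meta-Goal is therefore true for smooth twist maps and false for general smooth Hamiltonian maps.

\subsection{Novelty of the paper: techniques and earlier work}

A function on $\bT^N$ attains its minimum, but possibly only on a null set of leaves of a linear foliation. To reach the other leaves we show that, at regular levels, the leafwise gradient flow cannot escape to infinity. The tool is Yomdin's quantitative Sard theorem \cite{Yo}, applied to a Lagrange multiplier function. It turns an escaping trajectory into an exact resonance. Trapping a curve near a rational subspace is a familiar theme in Novikov's problem on level lines \cite{DN}. Densities of critical points of quasiperiodic functions were studied by Gusein-Zade \cite{GZ}.

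In the counterexamples, saddles are pushed to infinity along trees inside a level set. Joining critical points by arcs in a level set goes back to Takens \cite{Ta}. Berm\'udez \cite{Be} studied the removal of zeros of leafwise vector fields in the transversally measurable category, whereas our functions must be smooth on the whole torus. Summing countably many Lyapunov functions is a device of Conley \cite{Con}.

\subsection{Structure of the paper}

Section~\ref{s2} states the results. Section~\ref{s3} proves the existence of critical points, and Section~\ref{s4} applies it to twist maps. Section~\ref{s5} develops the pushing construction. It is used in Section~\ref{s6} for maps without twist, and in Section~\ref{s7} for resonant frequencies.

\section{Main results on quasiperiodic symplectic maps}\label{s2}

\subsection{Frequencies and maps}

Write $n=2d$. A \emph{frequency matrix} is a matrix $A\in\bR^{N\times n}$ of rank $n$ with $mA\neq0$ for all nonzero $m\in\bZ^N$. Put $V=A\bR^n$. The translates of $V$, in $\bR^N$ or in $\bT^N$, are the \emph{leaves}. Each leaf is dense in $\bT^N$. ``Almost every'' refers to Lebesgue measure. We set
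\[
\Lambda_0=\{x\in\bR^n: Ax\in\bZ^N\},\qquad r(A)=n-\operatorname{rank}\Lambda_0,\qquad V_0=\operatorname{span}(V\cap\bZ^N).
\]
Thus $\Lambda_0$ is the group of \emph{periods}, and $r(A)$ counts the aperiodic directions.

\begin{definition}
The matrix $A$ is \emph{nonresonant} if every rational subspace $W\subset\bR^N$ satisfies $V+W=\bR^N$ or $V\cap W\subset V_0$.
\end{definition}

\begin{example}\label{ex}
(i) If $N\leq n+1$, every $A$ is nonresonant, since $V+W\neq\bR^N$ forces $W\subset V$.

(ii) Suppose that $V\cap W=0$ for every rational $W$ of dimension $N-n$. Then $A$ is nonresonant, because every rational subspace contains, or is contained in, such a $W$. This condition excludes only countably many proper algebraic sets of matrices. If $N>n$, it also gives $r(A)=n$.
\end{example}

\begin{definition}
A \emph{quasiperiodic symplectic map} is a family of symplectic diffeomorphisms
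\[
\Phi_\omega(x)=x+K(\omega+Ax),\qquad \omega\in\bT^N,\quad K\in C^\infty(\bT^N,\bR^n).
\]
Write $\Phi_\omega(q,p)=(Q,P)$. The map is \emph{twist} if $q\mapsto Q(q,p)$ is a diffeomorphism of $\bR^d$ for all $p$ and $\omega$. It is \emph{exact} if there is $S\in C^\infty(\bT^N)$ with
\begin{equation}\label{exact}
\rd_x\big[S(\omega+Ax)\big]=(P-p)\cdot\rd Q-(Q-q)\cdot\rd p .
\end{equation}
The \emph{action} of a fixed point $x$ of $\Phi_\omega$ is $S(\omega+Ax)$.
\end{definition}

A \emph{quasiperiodic Hamiltonian} is a function $H\in C^\infty(\bT^N\times\bT)$. Its \emph{time-one map} is the family of time-one maps of $H_\omega(x,t)=H(\omega+Ax,t)$. It is exact, and its displacement $K$ has mean zero (Proposition~\ref{p41}). Hence it satisfies the hypotheses of the Meta-Goal.

\subsection{Twist maps with nonresonant frequencies}

\begin{theorem}\label{A}
Let $A$ be nonresonant and let $\Phi$ be an exact quasiperiodic twist map. For each $\delta>0$ there is $R>0$ such that, for every $\omega\in\bT^N$, every ball of radius $R$ in $\bR^{2d}$ contains a fixed point of $\Phi_\omega$ with action at most $\min S+\delta$, and one with action at least $\max S-\delta$.
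\end{theorem}

In particular, the fixed points have positive lower density, uniformly in $\omega$.

\begin{corollary}\label{cor}
The conclusion of Theorem~\ref{A} holds in the following cases.
\begin{itemize}
\item[(i)] For almost every $A$, and every quasiperiodic twist map with $\int_{\bT^N}K=0$.
\item[(ii)] For every nonresonant $A$, and the time-one map of every quasiperiodic Hamiltonian with $\sup\|{\rm D}^2_xH_\omega\|<\log2$.
\end{itemize}
\end{corollary}

\subsection{Beyond twist and beyond nonresonance}

\begin{theorem}\label{B}
Let $d\geq2$ and let $A$ be any frequency matrix.
\begin{itemize}
\item[(i)] If $r(A)\leq1$, then for every quasiperiodic Hamiltonian there is $R$ such that, for every $\omega$, the time-one map has a fixed point in every ball of radius $R$.
\item[(ii)] If $r(A)\geq2$, there are arbitrarily $C^1$-small quasiperiodic Hamiltonians whose time-one maps have no fixed point for almost every $\omega$.
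\item[(iii)] If $r(A)\geq2$, there are arbitrarily $C^\infty$-small autonomous quasiperiodic Hamiltonians for which, for almost every $\omega$, the fixed points form exactly two translates of a lattice, with constant action on each.
\end{itemize}
\end{theorem}

Part (iii) shows that the two families in Theorem~\ref{A} cannot be increased to $2d+1$, or even to three.

\begin{theorem}\label{C}
Let $d\geq2$ and $A=A_1\oplus A_2\oplus A_3$, where $A_1$ and $A_2$ are frequency matrices with two columns and no nonzero period, and $A_3$ is any frequency matrix with $2d-4$ columns. There is an exact quasiperiodic twist map, generated by an arbitrarily $C^\infty$-small autonomous Hamiltonian, that has no fixed point for almost every $\omega$.
\end{theorem}

\begin{remark}
Theorem~\ref{C} shows that \cite[Theorem 2.5]{PR23} needs an additional hypothesis. We do not classify the resonant matrices for which the twist theorem survives. The proof of Theorem~\ref{A} only uses $S\in C^{N^3}$, and we have not tried to optimize this exponent.
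\end{remark}

\section{Existence of critical points of quasiperiodic functions}\label{s3}

We identify functions on $\bT^N$ with their lifts to $\bR^N$. Let $\nabla_Vf$ be the orthogonal projection of $\nabla f$ onto $V$. Its zeros are the \emph{leafwise critical points}. Regular values always refer to the full gradient $\nabla f$.

\begin{theorem}\label{crit}
Let $A$ be nonresonant, $f\in C^{N^3}(\bT^N)$ and $\delta>0$. Every leaf contains a leafwise critical point at which $f\leq\min f+\delta$.
\end{theorem}

We use the following form of Yomdin's theorem \cite{Yo}; see also \cite{Bu}. If $\Psi\in C^k(\bR^D)$, then the values of $\Psi$ at its critical points in a given ball can be covered by $C\e^{-D/k}$ intervals of length $\e$, for all $\e\in(0,1)$.

\begin{definition}
Put $\|v\|=\operatorname{dist}(v,V_0)$. Fix $\rho$ such that every $v\in V$ with $\|v\|=1$ lies within distance $\rho$ of $V\cap\bZ^N$. A \emph{chain} is a sequence $(z_i)_{i\geq0}$ in $\bR^N$ with
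\[
z_{i+1}-z_i\in V,\qquad |z_{i+1}-z_i|\leq\rho,\qquad \|z_j-z_i\|\geq1\quad(i\neq j).
\]
Modulo $\bZ^N$, the chains form a compact shift-invariant space in the product topology.
\end{definition}

Two propositions prepare the proof. In both, $A$ and $f$ are as in Theorem~\ref{crit}.

\begin{proposition}\label{p31}
If $t$ is a regular value of $f$, then $Z_t=\{f=t,\ \nabla_Vf=0\}$ contains no chain.
\end{proposition}

\begin{proof}
On $Z_t$ the gradient is a nonzero element of $V^\perp$. So we may assume $N>n$, and then $N\geq3$. Suppose that $Z_t$ contains a chain.

\step1 Choose a chain $(z_i)$ in $Z_t$ for which $E=\operatorname{span}\{\nabla f(z_i):i\geq0\}$ has the least possible dimension $s$. Then $1\leq s\leq N-n$. Fix a nonzero $\xi\in E\subset V^\perp$.

Consider the closure of the shift orbit of this chain, modulo $\bZ^N$. The gradients along any chain in this closure lie in $E$, so by minimality they span $E$. The condition that the gradients at $s$ given indices form a basis of $E$ is open, and the coordinates of $\xi$ in this basis are continuous. By compactness there is a constant $C$ such that, for every $i$, we can find $v_1,\dots,v_s\in V$ and $\lambda_1,\dots,\lambda_s\in\bR$, all of size at most $C$, with
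\begin{equation}\label{lag}
z_i+v_j\in Z_t,\qquad \xi=\sum_{j=1}^s\lambda_j\nabla f(z_i+v_j).
\end{equation}

\step2 On $\bR^N\times V^s\times\bR^s$ define
\[
\Psi(z,v,\lambda)=\xi\cdot z-\sum_{j=1}^s\lambda_j\big(f(z+v_j)-t\big).
\]
Choose $m_i\in\bZ^N$ with $z_i-m_i\in[0,1)^N$. By \eqref{lag}, the point $(z_i-m_i,v,\lambda)$ is critical for $\Psi$, and it lies in a fixed ball. Since $\xi\perp V$, the critical value is $\xi\cdot z_0-\xi\cdot m_i$. The domain of $\Psi$ has dimension
\[
D=N+s(n+1)\leq N+(N+1)^2/4<N^2 .
\]
By Yomdin's theorem, the number $\nu=\nu(\e)$ of dyadic intervals of length $\e$ that meet $\{\xi\cdot m_i:i\geq0\}$ is at most $C\e^{-D/N^3}$. Hence
\begin{equation}\label{small}
\nu(\e)^N\e\to0\qquad\text{as }\e\to0 .
\end{equation}

\step3 Form a connected multigraph whose vertices are these $\nu$ intervals. For each $i$ draw an edge from the interval containing $\xi\cdot m_i$ to the one containing $\xi\cdot m_{i+1}$. Give it the weight $m_{i+1}-m_i$, and give the reversed edge the opposite weight. The weights are bounded independently of $i$ and $\e$.

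Let $W_\e$ be the real span of the total weights of closed walks. A closed walk at scale $\e/2$ projects to a closed walk of the same weight at scale $\e$. Thus $W_{\e/2}\subset W_\e$, and $W_\e$ equals a fixed rational subspace $W$ for all small $\e$.

The fundamental cycles of a spanning tree have at most $\nu$ edges, and their weights span $W$. Along each edge, the product of $\xi$ with the weight differs by at most $\e$ from the difference of the left endpoints of the two intervals. So $W$ has a basis of integer vectors $g_j$ with
\[
|g_j|\leq C\nu,\qquad|\xi\cdot g_j|\leq\nu\e .
\]
Their Gram determinant is at least $1$, so the vectors of the dual basis of $W$ have length at most $(C\nu)^{N-1}$. The projection of $\xi$ onto $W$ therefore has length at most $C'\nu^N\e$. By \eqref{small}, $\xi\perp W$. Thus $V+W\neq\bR^N$, and nonresonance gives $V\cap W\subset V_0$.

\step4 Fix one small $\e$. The walk along the edges $0,\dots,i-1$ can be closed up with at most $\nu$ further edges. Hence $m_i-m_0$ stays at bounded distance from $W$, and so does $z_i-z_0$. As $z_i-z_0\in V$, it stays at bounded distance from $V\cap W\subset V_0$. The $z_i-z_0$ then form an infinite, bounded, $1$-separated set in $V/V_0$, which is impossible.
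\end{proof}

\begin{proposition}\label{p32}
Let $[a,b]$ consist of regular values of $f$. Let $L\subset\bR^N$ be a leaf with no leafwise critical point in $\{a\leq f\leq b\}$. Then every trajectory of $\nabla_Vf$ in $L$ that starts in $\{f\geq a\}$ enters $\{f>b\}$.
\end{proposition}

\begin{proof}
Otherwise $f$ increases along a trajectory $\gamma$ to a limit $t\in[a,b]$. The function $|\nabla_Vf(\gamma(s))|^2$ is integrable and Lipschitz, so it tends to $0$. If $\|\gamma(s)\|$ were bounded along a sequence $s\to\infty$, translation by $V\cap\bZ^N$ would give a limit point in $L\cap Z_t$. Hence $\|\gamma(s)\|\to\infty$.

Let $s_0=0$, and let $s_{i+1}$ be the last time at which $\|\gamma(s)-\gamma(s_i)\|\leq1$. Then $s_i\to\infty$. After translating each of them by a suitable element of $V\cap\bZ^N$, the points $\gamma(s_i)$ form a chain. Any limit of its shifts, modulo $\bZ^N$, is a chain in $Z_t$. This contradicts Proposition~\ref{p31}.
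\end{proof}

\subsection*{Proof of Theorem~\ref{crit}}
Normalize $\min f=0$. Suppose that a leaf $L\subset\bR^N$ has no leafwise critical point with $f\leq\delta$. Then $L$ lies in $U=\{f>0\}\subset\bR^N$. We show that every continuous map $\sigma$ from a sphere $S^j$, $j\geq0$, to $U$ is null-homotopic in $U$.

\step1 By Sard's theorem there is an interval $[a,b]\subset(0,\delta)$ of regular values, $a<b$, with $f\circ\sigma>b$. Put $J=2^{N-n}$ and $\e=(b-a)/(4J+4)$. Write points as $(y,x)\in V^\perp\times V$. Choose $\eta>0$ such that $|f(y,x)-f(y',x)|\leq\e$ whenever $y$ and $y'$ lie in a common cube of side $2\eta$.

The open cubes $C\subset V^\perp$ of side $2\eta$, centered on a cubic lattice of mesh $\eta$, fall into $J$ families of disjoint cubes. Choose continuous functions $\chi_C\colon V^\perp\to[0,1]$, compactly supported in $C$, such that at each point some $\chi_C$ equals $1$. The integer translates of $L$ are dense in $\bR^N$, so we can choose $y_C\in C$ such that $\{y_C\}\times V$ is one of them. Let $\phi^C_s$ be the ascending gradient flow of $f(y_C,\cdot)$.

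\step2 We claim that every compact subset of $\{f\geq b-(2J+1)\e\}$ can be deformed into $\{f\geq b-2J\e\}$, inside $\{f>a\}$ and with $y$ fixed.

For each of the $J$ families in turn, apply the homotopy
\[
(y,x)\mapsto\big(y,\phi^C_{sT\chi_C(y)}(x)\big),\qquad y\in C,\quad 0\leq s\leq1,
\]
extended by the identity. During each stage $f$ stays above its initial value minus $2\e$. So throughout we have $f\geq b-(4J+1)\e=a+3\e$. By Proposition~\ref{p32} and compactness, we can choose $T$ at each stage so that every point with $\chi_C(y)=1$ ends with $f\geq b-\e$. This happens to each point at some stage, and the later stages cost it at most $2(J-1)\e$. The claim follows.

\step3 Now slide the $y$-coordinate of $\sigma$ along straight lines to the $y$-coordinate of $L$, in finitely many steps of length at most $\eta$. Each step lowers $f$ by at most $\e$, and after each step we restore the bound $f\geq b-2J\e$ by Step 2. This deforms $\sigma$ inside $U$ into $L$, where it contracts.

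Thus $U$ is weakly contractible. Consequently the inclusion $U/\bZ^N\subset\bT^N$ is a weak homotopy equivalence, and it is onto on $H_N(\bT^N)=\bZ$. But $U/\bZ^N$ misses a minimum point of $f$, and a punctured torus has $H_N=0$. This is a contradiction. \qed

\section{Fixed points of quasiperiodic twist maps}\label{s4}

Let $B_R$ be the closed ball of radius $R$ about the origin of $\bR^n$.

\begin{lemma}\label{baire}
If a closed set $Z\subset\bT^N$ meets every leaf, then $Z+AB_R=\bT^N$ for some $R$.
\end{lemma}

\begin{proof}
By Baire's theorem, one of the closed sets $Z+AB_k$, $k\in\mathbb N$, has an interior point. Since every leaf is dense, finitely many of its translates by elements of $V$ cover $\bT^N$.
\end{proof}

\begin{proposition}\label{p41}
\begin{itemize}
\item[(i)] The time-one map of a quasiperiodic Hamiltonian is exact, and $\int K=0$.
\item[(ii)] Suppose that $|mA|\geq c|m|^{-\tau}$ for some $c,\tau>0$ and all nonzero $m\in\bZ^N$. Then every quasiperiodic twist map with $\int K=0$ is exact.
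\end{itemize}
\end{proposition}

\begin{proof}
(i) We use the convention $\dot q=H_p$, $\dot p=-H_q$. Let $S(\omega)$ be the integral over $[0,1]$ of $(p(t)-p(0))\cdot\dot q-H_\omega$ along the orbit starting at $0$. Then $S(\omega+Ax)$ is the same integral along the orbit starting at $x$. It equals the classical action, whose differential is $P\cdot\rd Q-p\cdot\rd q$, minus $p\cdot(Q-q)$. This gives \eqref{exact}. The induced flow on $\bT^N$ preserves Lebesgue measure and its velocity has mean zero, so $\int K=0$.

(ii) The following is a short form of a computation in \cite[Section 3]{PR23}. Write $K=(a,b)$ and $\Theta(\omega)=\omega+A(a(\omega),0)$. On a leaf, $\Theta$ is the map $(q,p)\mapsto(Q,p)$. Its Jacobian $\det Q_q$ never vanishes and it is homotopic to the identity, so it is a diffeomorphism of $\bT^N$.

The form $b\cdot\rd Q-a\cdot\rd p$ is closed on leaves. By Fourier series and the Diophantine condition, there are $w\in C^\infty(\bT^N)$ and constants $c_1,c_2\in\bR^d$ with
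\[
b\circ\Theta^{-1}=w_Q+c_1,\qquad -a\circ\Theta^{-1}=w_p+c_2 .
\]
The Jacobian of $\Theta^{-1}$ is $\det(I+w_{pQ})=\sum_{s=0}^d D_s$, where $D_s$ is the sum of the principal minors of order $s$ of $(w_{p_kQ_l})$. Let $C^{kl}$ be the derivative of $D_s$ with respect to the $(k,l)$ entry. The cofactor identities give $\sum_k\p_{p_k}C^{kl}=0$ and $\sum_l\p_{Q_l}C^{kl}=0$. For any leafwise coordinate derivative $\p$, integration by parts on $\bT^N$ yields
\[
\int D_s\,\p w=-\sum_{k,l}\int w\,C^{kl}\,\p_{p_k}\p_{Q_l}\p w=-\sum_{k,l}\int C^{kl}w_{p_kQ_l}\,\p w=-s\int D_s\,\p w .
\]
So all these integrals vanish. Changing variables, $c_1=\int b=0$ and $c_2=-\int a=0$. We take $S=w\circ\Theta$.
\end{proof}

\subsection*{Proof of Theorem~\ref{A} and Corollary~\ref{cor}}
By the twist condition, $(Q,p)$ are coordinates on $\bR^{2d}$. So \eqref{exact} shows that $x$ is fixed by $\Phi_\omega$ exactly when $\omega+Ax$ is a leafwise critical point of $S$. Theorem~\ref{A} follows from Theorem~\ref{crit}, applied to $S$ and $-S$, and Lemma~\ref{baire}.

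Almost every $A$ is nonresonant by Example~\ref{ex}, and satisfies the condition of Proposition~\ref{p41}(ii) by the Borel--Cantelli lemma. This gives part (i) of the corollary. In part (ii), Gronwall's inequality gives $\sup\|{\rm D}\Phi_\omega-I\|<1$, so $\Phi$ is twist. It is exact by Proposition~\ref{p41}(i). \qed

\section{Pushing critical points to infinity}\label{s5}

\begin{setting}\label{set}
Choose $n$ linearly independent rows of $A$, forming a matrix $A_0$. Put $\Lambda=A_0^{-1}\bZ^n\supset\Lambda_0$ and $M=\bR^n/\Lambda$. The corresponding $n$ coordinates of $\bT^N$ define a projection $\pi\colon\bT^N\to M$ with $\pi(\omega+Ax)=\pi(\omega)+x$. A function on $M$ is also regarded as a function on $\bT^N$. The group $\Lambda$ acts on each fiber of $\pi$ by $y\mapsto y+A\lambda$, and a subgroup acts freely if it meets $\Lambda_0$ trivially.
\end{setting}

\begin{theorem}\label{push}
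Let $F$ be smooth on an open set $O\subset M$. Let $\Gamma\subset O$ be a finite connected embedded graph, whose edges are smooth arcs, such that:
\begin{itemize}
\item[(i)] $F$ is constant on $\Gamma$, and all critical points of $F$ in $O$ are vertices of $\Gamma$;
\item[(ii)] $H_1(\Gamma)\cong\bZ^2$, and no nonzero class of $H_1(\Gamma)$ is mapped into $\Lambda_0\subset\Lambda=H_1(M)$.
\end{itemize}
Then there is $\beta\in C^\infty(\bT^N)$, supported in $\pi^{-1}(O)$, such that almost every leaf contains no leafwise critical point of $F+\beta$ in $\pi^{-1}(O)$.
\end{theorem}

We begin with the combinatorial part. Let $\bZ^2$ act freely by translations on a torus $Y$. We write the action as $y+q$, and denote the generators by $e_1,e_2$.

\begin{definition}
A \emph{network} $\cE$ is a pair of closed sets $E_1,E_2\subset Y$ with null boundaries, viewed as the graph on $Y$ with edges $\{y,y+e_i\}$, $y\in E_i$. We require that, for some $\ell\geq1$, all pairs $y,y+e_i$ be joined by paths of at most $\ell$ edges.
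\end{definition}

\begin{lemma}\label{thin}
Given a network $\cE$ and $\delta>0$, there are a network $\cE'\subset\cE$, a square $Q\subset\bZ^2$, and finitely many open cubes $D_j\subset Y$, sets $Q_j$ in the interior of $Q$, and forests $\cF_j$, with the following properties.
\begin{itemize}
\item[(i)] The sets $\overline{D_j}+q$, $q\in Q$, are pairwise disjoint, and $\bigcup_j(D_j+Q_j)$ has measure greater than $1-\delta$.
\item[(ii)] $\cF_j$ arises from the vertex set $Q\setminus Q_j$ by adding the vertices of $Q_j$ one at a time, each with one grid edge to a vertex already present, its \emph{parent}.
\item[(iii)] For $y\in D_j$, the edges of $\cE'$ that meet $y+Q_j$ are exactly the edges of $y+\cF_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=\{1,\dots,L\}^2$ with $L$ large. The Rokhlin lemma for free measure preserving $\bZ^2$-actions \cite{Co,KW} gives a measurable set $D$ whose translates $D+q$, $q\in Q$, are disjoint and have total measure greater than $1-\delta/2$. We may take $D$ compact, with $D+Q$ disjoint from $\p E_1\cup\p E_2$. A neighborhood of $D$ then has the same properties. So we may replace $D$ by finitely many open cubes $D_j$ with disjoint closures inside this neighborhood. For $y\in\overline{D_j}$, the network induces on $y+Q$ a graph $\mathcal G_j$ that does not depend on $y$.

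Let $Q'=\{\ell+1,\dots,L-\ell\}^2$, and call its boundary the rim. Any two vertices of $Q'$ are joined in $\mathcal G_j$. For each pair of adjacent rim vertices, choose a connecting path of length at most $\ell$. Let $Q_j$ consist of the vertices of $Q'$ that lie on none of these paths. Then $|Q\setminus Q_j|\leq4(2\ell+1)L$, which gives (i) for large $L$. Every vertex of $Q_j$ is joined to the rim, so there is a forest $\cF_j\subset\mathcal G_j$ as in (ii).

For $y\in D_j$, delete the edges that meet $y+Q_j$ and are not in $y+\cF_j$. Both ends of a deleted edge lie in $y+Q'$. Each vertex of $y+Q'$ is still joined to the rim inside $y+Q$, and the rim vertices are still joined to each other. So the result $\cE'$ is a network, with constant $\ell L^2$.
\end{proof}

\subsection*{Proof of Theorem~\ref{push}}
We may assume $F=0$ on $\Gamma$. Fix a maximal tree $T\subset\Gamma$, and let $Y$ be the fiber over a point of $T$. The two remaining edges of $\Gamma$ define $e_1,e_2\in\Lambda$, which generate a free $\bZ^2$-action on $Y$. The set $\pi^{-1}(\Gamma)$ consists of a copy $T_y$ of $T$ for each $y\in Y$, together with edges from $T_y$ to $T_{y+e_i}$. For a network $\cE$, let $|\cE|$ be the compact set formed by all the $T_y$ and the edges belonging to $\cE$. It lies in $\{F=0\}$ and contains all leafwise critical points of $F$ in $\Omega=\pi^{-1}(O)$.

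\step1 We claim that there is $\rho$, depending only on $\Gamma$, with the following property. Given a network $\cE$, an open set $W\supset|\cE|$ and $\delta>0$, there are a network $\cE'\subset\cE$, a set $Y'\subset Y$ of measure less than $\delta$, and a diffeomorphism $\psi(\omega)=\omega+Av(\omega)$ supported in $W$, such that
\begin{equation}\label{comp}
\psi(|\cE'|)\subset Y'+AB_\rho .
\end{equation}

Apply Lemma~\ref{thin}. Let $C_j\subset\bR^n$ be the union of the lifts of $T$ at the vertices of $Q_j$ and of the lifted edges of $\cF_j$. It is a finite union of trees. For $y\in D_j$, each tree of $y+AC_j$ meets the rest of $|\cE'|$ only at its root.

A finite tree can be moved into any neighborhood of its root by an isotopy with compact support in any prescribed neighborhood of the tree minus the root. This follows by induction on the number of edges. Remove a terminal edge, and let $\mathcal W$ be a neighborhood of the remaining tree that the inductive isotopy carries into the target. First slide the terminal edge along itself into $\mathcal W$, keeping the remaining tree fixed, and then apply the inductive isotopy.

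The map $(y,x)\mapsto y+Ax$ is a local diffeomorphism $Y\times\bR^n\to\bT^N$. By Lemma~\ref{thin}(i) it is injective on $\bigcup_j\overline{D_j}\times C_j$, hence on a neighborhood of this set. Choose isotopies $\psi^j_s$ that move each tree of $C_j$ to within distance $1$ of its root and fix the rest of the graph. Take their supports within distance $1$ of $C_j$, and so thin that over $\overline{D_j}$ they lie in that neighborhood and map into $W$.

Let $\tau_j\in C_c^\infty(D_j,[0,1])$ equal $1$ on a slightly smaller cube $D_j^-$. Define $\psi(y+Ax)=y+A\psi^j_{\tau_j(y)}(x)$ on these boxes, and $\psi={\rm id}$ elsewhere. Let $Y'$ be the complement of $\bigcup_j(D_j^-+Q_j)$. The trees over $D_j^-$ end near their roots, which belong to vertices in $Y'$. Every other point of $|\cE'|$ ends within distance $1$ of a tree $T_y$ or an edge at some vertex $y\in Y'$. This proves \eqref{comp}.

\step2 Let $\cE_0$ be the full network, $\Psi_0={\rm id}$, and let $W_0\supset|\cE_0|$ be open with compact closure in $\Omega$. At stage $k\geq1$ apply Step 1 to $\cE_{k-1}$ and $W_{k-1}$, obtaining $\cE_k$ and $\psi_k$. Put $\Psi_k=\Psi_{k-1}\circ\psi_k$.

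The map $\Psi_{k-1}$ moves points a bounded distance along leaves, and $Y'+AB_R$ has measure at most $C(R)\delta$. So, by \eqref{comp}, we can make the measure of $\Psi_k(|\cE_k|)+AB_k$ as small as we wish. Hence there is an open set $W_k\supset|\cE_k|$ such that, with $U_k=\Psi_k(W_k)$,
\[
\overline{W_k}\subset W_{k-1},\qquad |F|<2^{-k}\ \text{on }W_k,\qquad \operatorname{meas}\big(\overline{U_k}+AB_k\big)<2^{-k}.
\]
Then $\overline{U_k}\subset U_{k-1}$. The compact set $Z=\bigcap_kU_k$ meets only a null set of leaves.

Let $f_k=F\circ\Psi_k^{-1}$ on $\Omega$. Its leafwise critical points lie in $U_k$. For $j\geq k\geq1$ we have $f_j=f_k$ outside $U_k$, and $|f_j|<2^{-k}$ on $U_k$. So $f_k$ converges uniformly to a continuous function $f$. This function vanishes on $Z$ and equals $F$ outside $U_0=W_0$. On $\Omega\setminus Z$ it is smooth and has no leafwise critical point.

\step3 It remains to smooth $f$ along $Z$. Let $X=\nabla_Vf$ on $\Omega\setminus Z$, so that $Xf>0$. Choose $\chi_j\in C_c^\infty(U_j)$ equal to $1$ near $Z$, and $\delta_j>0$ with $\delta_j|X\chi_j|<Xf$ on $\Omega\setminus Z$. Choose a smooth nondecreasing function $\theta_j$ that vanishes on $(-\infty,-\delta_j/2]$ and satisfies $\theta_j(s)-\theta_j(-s)=s$. Put
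\[
g_j=\theta_j(f-\delta_j\chi_j)-\theta_j(-f-\delta_j\chi_j).
\]
This function vanishes near $Z$, so it is smooth on $\Omega$. It equals $f$ outside $U_j$, and $Xg_j\geq0$ on $\Omega\setminus Z$.

Take $c_j>0$ with $\sum_{j\geq0}c_j=1$, decreasing so fast that $g=\sum c_jg_j$ is smooth. Near a point outside $Z$ we have $g_j=f$ for all large $j$, so $Xg>0$ there. Also $g=F$ outside $U_0$. We take $\beta=g-F$. \qed

\section{Quasiperiodic Hamiltonian ODEs without twist}\label{s6}

We use an observation of Yorke \cite{Yk}:
\begin{equation}\label{Y}
\text{if }\ \dot x=X(x),\ \ x(1)=x(0),\ \text{ and }\ \sup\|{\rm D}X\|<1,\ \text{ then $x$ is constant.}
\end{equation}
Indeed, $\dot x$ has mean zero, so $\sup|\dot x|\leq\sup|\ddot x|\leq\sup\|{\rm D}X\|\sup|\dot x|$.

We also use the following function on $\bR^2/\bZ^2$:
\[
h(u)=\tfrac{8}{\sqrt3}\,\sin\pi u_1\,\sin\pi u_2\,\sin\pi(u_1+u_2).
\]
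It is odd. Its critical points are the nondegenerate extrema $u^\pm=\pm(\frac13,\frac13)$ and the monkey saddle $u^0=0$. For $i=1,2$,
\begin{equation}\label{lines}
h(u^0+se_i)=0,\qquad h(u^\pm+se_i)=\pm\big(3-4\sin^2\pi s\big).
\end{equation}
A \emph{rose} will mean a graph with one vertex and two loops.

\subsection*{Proof of Theorem~\ref{B}(i)}
The Conley--Zehnder Theorem gives a contractible $1$-periodic orbit for every Hamiltonian on a torus $\bR^{2d}/\Lambda'$, where $\Lambda'$ is any lattice \cite{CZ,Fl}. This settles the case $r(A)=0$. Let $r(A)=1$. By Lemma~\ref{baire}, applied to $\{K=0\}$, it suffices to find one fixed point for each $\omega$. Suppose that $\Phi_\omega$ has none.

Let $s$ be a linear function on $\bR^n$ whose kernel is spanned by $\Lambda_0$. Choose $v\in\bR^n$ with $L=s(v)$ large and $Av$ close to $0$ in $\bT^N$. Fix a smooth $\sigma\colon\bR\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The function
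\[
H'(x,t)=\sigma(s(x))H_\omega(x,t)+\big(1-\sigma(s(x))\big)H_\omega(x+v,t),\qquad 1-L\leq s(x)\leq L,
\]
extends to a Hamiltonian that is periodic under $\Lambda_0+\bZ v$. It therefore has a $1$-periodic orbit $x(t)$ in $\bR^n$. Along this orbit $s$ varies by at most a constant $C$ independent of $v$. After a translation we may assume $-C\leq s(x(0))<L-C$.

If $s(x(0))\geq1+C$, the orbit stays in $\{1\leq s\leq L\}$, where $H'=H_\omega$. This is impossible. So $x(0)$ lies in the slab $|s|\leq1+C$. This slab is compact modulo $\Lambda_0$, so $|\Phi_\omega(x)-x|$ has a positive lower bound on it. But on the slab, the time-one map of $H'$ converges uniformly to $\Phi_\omega$ as $L\to\infty$ and $Av\to0$. This is a contradiction. \qed

\subsection*{Proof of Theorem~\ref{B}(ii) and (iii)}

We work in Setting~\ref{set}.

\step1 \emph{A periodic function whose saddles lie on roses.} Since $r(A)\geq2$, there is a symplectic plane $\Pi\subset\bR^n$, rational with respect to $\Lambda$, that meets the span of $\Lambda_0$ trivially. Indeed, both conditions hold on open dense sets of planes, and rational planes are dense. Let $e_1,e_2$ be a basis of $\Pi\cap\Lambda$, and let $u$ be the corresponding coordinates on the torus $T_\Pi=\Pi/(\Pi\cap\Lambda)\subset M$. Let $z=(z_1,z')\in\bR^2\times\bR^{n-4}$ be linear symplectic coordinates on the symplectic complement of $\Pi$.

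Choose a Morse function $\varphi$ on $M/T_\Pi$ with one local minimum and one local maximum. By the Morse lemma and an isotopy, we may assume that near each critical point it equals a constant plus a quadratic form $\mathcal Q(z)$. We may also assume $\mathcal Q=|z|^2/2$ at the minimum and $\mathcal Q=-|z|^2/2$ at the maximum. Above each critical point, $M$ contains a tube with symplectic product coordinates $(u,z)$.

Let $\tilde h\in C^\infty(M)$ equal $h(u)$ in each tube, and put $F=\varphi+\mu\tilde h$ with $\mu>0$ small. In a tube, $F$ is a constant plus $\mu h(u)+\mathcal Q(z)$. The critical points of $F$ are the points $(u^0,0)$ and $(u^\pm,0)$ of the tubes. By \eqref{lines}, $F$ is constant on each of the roses
\begin{equation}\label{roses}
s\mapsto(u^0+se_i,\,0),\qquad s\mapsto(u^\pm+se_i,\ 2\sin(\pi s)\,v^\pm),\qquad 0\leq s\leq1,\quad i=1,2,
\end{equation}
provided that $\mathcal Q(v^\pm)=\pm\mu$. Such a rose exists at every critical point except the minimum and the maximum of $F$. For small $\mu$ the roses stay in their tubes. They are disjoint, since the three critical values in a tube are distinct.

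Apply Theorem~\ref{push} in disjoint neighborhoods of these roses, and let $\beta$ be the sum of the perturbations. On almost every leaf, the only leafwise critical points of $F+\beta$ are those above the minimum and the maximum of $F$. By \eqref{Y}, the Hamiltonian $\e(F+\beta)$ proves (iii) for small $\e$.

\step2 \emph{Turning the minimum into a saddle.} In the tube above the minimum of $\varphi$, we have $F=G+I$ up to a constant, where
\[
G=\mu h(u)+|z'|^2/2,\qquad I=|z_1|^2/2 .
\]
These two functions Poisson commute. For small $\delta\in(0,\mu)$ put
\[
\cS=\{G\leq2\mu,\ I\leq\delta\},\qquad O=\{G<3\mu/2,\ I<\delta/2\}.
\]
The rose at $u^+$ lies in $\{G+I=3\mu\}$, so it misses $\cS$.

Let $F'=G-\lambda I$ with $\lambda>8\mu/\delta$. Its critical points in $O$ are $(u^0,0)$ and $(u^-,0)$. Its quadratic part in $z$ is negative on the $z_1$-plane. So \eqref{roses}, with $v^-$ in that plane, gives roses in the level sets of $F'$ through both points. On these roses $G\leq\mu$ and $I\leq4\mu/\lambda$, so they lie in $O$. Theorem~\ref{push} gives $\beta'$, supported in $\pi^{-1}(O)$, such that $F'+\beta'$ has no leafwise critical point there on almost every leaf.

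Choose a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,3\mu/2]$ and to $0$ on $[2\mu,\infty)$, independent of $\delta$. Choose a smooth $\kappa$ with $0\leq\kappa'\leq1$, with $\kappa'=1$ on $[0,\delta/2]$, and with $\kappa=0$ on $[\delta,\infty)$. Then $-\delta\leq\kappa\leq0$ on $[0,\infty)$. For small $\e$, define in this tube
\[
H^0=\e F+\big(2\pi-\e(1+\lambda)\big)\chi(G)\kappa(I).
\]
Outside $\cS$ this equals $\e F$. On $O$ it equals $2\pi I+\e F'$ up to a constant. Let $\mathcal R_t$ be the leafwise flow of $2\pi I$ on $\pi^{-1}(O)$. It rotates $z_1$, and its orbits close up at time $1$, also in $\bR^n$. On $\pi^{-1}(\cS)$ set
\[
H(\cdot,t)=H^0+\e\,\beta'\circ\mathcal R_{-t}.
\]

Carry out the same construction in the tube above the maximum of $\varphi$, with $-F$ in place of $F$ and with the rotation reversed. This is possible because $h$ is odd, and it produces a second set $\cS'$. Elsewhere put $H=\e(F+\beta)$, where $\beta$ now comes only from the roses at the critical points outside $\cS\cup\cS'$, and is supported away from these sets. Then $H\in C^\infty(\bT^N\times\bT)$. The constants are chosen in the order $\mu,\delta,\lambda,\e$, and $\beta,\beta'$ do not depend on $\e$. The function $\chi(G)\kappa(I)$ has $C^1$-norm $O(\sqrt\delta)$, so $H$ is as $C^1$-small as we wish.

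\step3 \emph{Absence of fixed points.} Near $\cS\setminus O$ the flow preserves $G$ and $I$. So the regions above $O$, above $\cS\setminus O$, their counterparts in $\cS'$, and the remaining region are all invariant.

Above $O$, the flow is $\mathcal R_t$ composed with the flow of $\e(F'+\beta')$. By \eqref{Y}, the fixed points there are leafwise critical points of $F'+\beta'$. Almost every leaf has none.

Above $\cS\setminus O$, the time-one map rotates $z_1$ through the angle $\p_IH^0\in[\e,2\pi-\e\lambda]$. So a fixed point has $z_1=0$. The point $(u,z')$ follows the flow of $G$ for a time $\p_GH^0\in[\e,\e+C\delta]$, where we used $\chi'\kappa\geq0$. For small $\delta$ and $\e$, \eqref{Y} shows that $(u,z')$ must be a critical point of $G$. All such points with $G\leq2\mu$ and $z_1=0$ lie in $O$. So this region contains no fixed point.

The same arguments apply to $\cS'$. In the remaining region, \eqref{Y} shows that fixed points are leafwise critical points of $F+\beta$, and almost every leaf has none. This proves (ii). \qed

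\section{Twist maps with resonant frequencies}\label{s7}

To prove Theorem~\ref{C} we must remove local extrema without using a rotation. We let the height of the lowest part of the function depend only on the second factor, and we push saddles only along the first.

\begin{lemma}\label{height}
Let $\bZ^2$ act freely by translations on a torus $Y$. There is $\eta\in C^\infty(Y)$ such that, for almost every $y$, the four numbers
\[
\Delta_e(y)=\eta(y+e)-\eta(y),\qquad e\in\{\pm e_1,\pm e_2\},
\]
are nonzero and at least one of them is negative.
\end{lemma}

\begin{proof}
Starting from the full network, apply Lemma~\ref{thin} repeatedly with $\delta=2^{-k}$. We obtain networks $\cE_1\supset\cE_2\supset\cdots$. For each stage, each $j$ and each $q\in Q_j$, let $\Sigma$ consist of $q$ and its descendants in $\cF_j$. Define
\[
g(y)=\sum_{q'\in\Sigma}b_j(y-q'),
\]
where $b_j$ is smooth, positive on $D_j$ and zero elsewhere. This gives countably many functions $g_l$. For $y_0\in D_j$, the function $g$ is constant on the finite set $y_0+\Sigma$. Exactly one edge of the current network leaves this set, namely the edge from $y_0+q$ to its parent. Since networks are connected on orbits, this remains true in all later networks.

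Almost every $y$ has the form $y_0+q$ at some stage. Let $\Sigma_y=y_0+\Sigma$, and let $y'$ be the parent of $y$. We claim that $g_l(y)\geq g_l(y')$ for all $l$. If $g_l(y')>0$, then $y'$ lies in one of the finite sets $\Sigma'$ attached to $g_l$. If $y\notin\Sigma'$, then in a late network $\{y,y'\}$ is the only edge leaving $\Sigma_y$ and the only edge leaving $\Sigma'$. Then no edge leaves $\Sigma_y\cup\Sigma'$, contradicting connectedness. So $y\in\Sigma'$ and $g_l(y)=g_l(y')$.

The function attached to $q$ is positive at $y$ and zero at $y'$. Hence $\eta=\sum c_lg_l$ satisfies $\eta(y)>\eta(y')$ for all positive, sufficiently small $c_l$.

Finally, for each grid neighbor $y''$ of $y$, some $g_l$ takes different values at $y$ and $y''$. If $y''\notin\Sigma_y$, use the function attached to $q$. Otherwise use the one attached to $y''$. Choose the $c_l$ independently and uniformly in small intervals. By Fubini's theorem, almost every choice gives $\Delta_e\neq0$ almost everywhere.
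\end{proof}

\subsection*{Proof of Theorem~\ref{C}}
It suffices to find $f\in C^\infty(\bT^N)$ with no leafwise critical point on almost every leaf. For small $\e$, the time-one map of $\e f$ is then an exact twist map, and \eqref{Y} applies. We may let $f$ be independent of the third factor, so we assume $A=A_1\oplus A_2$. Apply Setting~\ref{set} to each factor. In suitable linear coordinates, $M=\bT^2_u\times\bT^2_v$, with fiber $Y_1\times Y_2$.

\step1 Let $F=h(u)+h(v)$. Its critical values are $0,\pm3,\pm6$. The critical points on the level $0$ are $(u^0,u^0)$ and $(u^\pm,u^\mp)$. By \eqref{lines}, they are the vertices of the roses
\[
s\mapsto(u^0+se_i,u^0+se_i),\qquad s\mapsto(u^\pm+se_i,u^\mp+se_i),
\]
which lie in $\{F=0\}$. These roses are disjoint, because $v-u$ takes a different constant value on each.

Let $\theta$ be smooth, with $\theta'>0$ on $(-1,1)$ and $\theta'=0$ elsewhere. By Theorem~\ref{push} there is $\beta$, supported in $\{|F|<1/2\}$, such that on almost every leaf $f_1=\theta(F)+\beta$ has no leafwise critical point in $\{|F|<1\}$. We now modify $f_1$ above $\cN^+=\{F\leq-1/2\}$, so as to remove the critical points above $\cN=\{F\leq-1\}$. The region $\{F\geq1\}$ is treated in the same way, with the signs reversed.

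\step2 The set $\cN$ contains the minimum of $F$ and the critical points $(u^0,u^-)$ and $(u^-,u^0)$. Each of the latter splits into two nondegenerate points of index one. So $\cN$ and $\cN^+$ are balls with four $1$-handles. Two handles represent a basis of $H_1(\bT^2_u)$, and two represent a basis $e_1,e_2$ of $H_1(\bT^2_v)$.

Cut the last two handles, and write $\cN^+=\cP^+\cup\mathcal H_1\cup\mathcal H_2$ with $\mathcal H_i=[0,1]\times D^3$. Choose the product structure so that $F$ is independent of the coordinate $s\in[0,1]$ on $\mathcal H_i\cap\{F\geq-1\}$. The set $\cP=\cP^+\cap\cN$ is a ball with two $1$-handles, and it has four end faces, labeled by $\pm e_1,\pm e_2$.

Loops in $\cP^+$ are trivial in $\bT^2_v$. So above a neighborhood of $\cP^+$ there is a coordinate $y\in Y_2$ that is locally constant along leaves. Crossing $\mathcal H_i$ changes $y$ to $y+e_i$. Take $\eta$ from Lemma~\ref{height} for the action on $Y_2$. Define a smooth function $f_2$ above $\cN^+$ by
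\[
f_2=\eta(y)\ \text{ above }\cP^+,\qquad f_2=\eta(y)+\sigma(s)\Delta_{e_i}(y)\ \text{ above }\mathcal H_i .
\]
Here $y$ is the label at the end $s=0$, and $\sigma$ increases from $0$ to $1$, is flat at both ends, and has $\sigma'>0$ on $(0,1)$.

\step3 Let $\tau$ be a nonempty set of end faces. The manifold $\cP$ is obtained from a collar of these $|\tau|$ discs by attaching $|\tau|+1$ handles of index one: $|\tau|-1$ to connect the collars, and two more. The usual passage from handles to functions \cite[\S3]{Mi} gives a function $F_\tau$ and a vector field $X_\tau$ near $\cP$ with these properties:
\begin{itemize}
\item $F_\tau$ has $|\tau|+1$ critical points, all interior, of index one, and on one level;
\item $X_\tau F_\tau>0$ away from them;
\item $X_\tau$ points strictly inward along the faces in $\tau$, and strictly outward along all other faces of $\cP$, including $\cP\cap\p\cN$.
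\end{itemize}
(The standard field is tangent to the sides of the collars, and we tilt it slightly outward. Corners between outflow faces can be taken arbitrarily obtuse, so they do not affect transversality.)

The critical level consists of $|\tau|$ three-dimensional discs, with $|\tau|+1$ pairs of points glued together at the critical points. In each disc, join an interior point to the glued points by disjoint smooth arcs, ending along rays in Morse coordinates. The resulting graph contains all the critical points and is homotopy equivalent to $\cP$. Apply Theorem~\ref{push} to $F_\tau$ and the frequency matrix $A_1\oplus I_2$, and pull the perturbation back to $\bT^N$. We obtain $\beta_\tau$, supported above the interior of $\cP$, such that $F_\tau+\beta_\tau$ has no leafwise critical point above $\cP$ on almost every leaf.

\step4 Let $\vartheta(t)=\exp(-1/t)$ for $t>0$ and $\vartheta(t)=0$ otherwise. Put
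\[
\lambda_\tau(y)=\prod_{e\in\tau}\vartheta(-\Delta_e(y))\prod_{e\notin\tau}\vartheta(\Delta_e(y)).
\]
Then $0\leq\lambda_\tau\leq\min_e|\Delta_e|$. By Lemma~\ref{height}, on almost every leaf all the $\Delta_e$ are nonzero, and at each label $y$ exactly one $\lambda_\tau(y)$ is positive. We consider only such leaves.

Choose a neighborhood $\cU\subset\{F<-3/4\}$ of $\cP$ on which the transversality of all the $X_\tau$ persists. Thus $X_\tau F>0$ on $\cU\setminus\cN$, and $X_\tau s$ keeps its sign on each end of $\mathcal H_i$ in $\cU$. Let $\zeta\in C_c^\infty(\cU)$ equal $1$ on a smaller neighborhood $\cU_0$ of $\cP$. Let $\chi$ be smooth, equal to $1$ on $\{F\leq-3/4\}$, and supported in $\{F<-1/2\}$. Define
\[
f=f_1+\e_1\chi\Big[f_2+\e_2\,\zeta\sum_\tau\lambda_\tau(y)\,(F_\tau+\beta_\tau)\Big].
\]
We check the leafwise critical points above $\cN^+$ region by region.

Above $\cP$, the function $f$ is locally on each leaf a constant plus a positive multiple of one $F_\tau+\beta_\tau$. So it has no critical point there on almost every leaf.

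Above $\cU_0\setminus\cP$, let $\tau$ be the set with $\lambda_\tau(y)>0$. Then $X_\tau f_1\geq0$ and $X_\tau F_\tau>0$. Also $X_\tau f_2\geq0$, because $f_2$ decreases away from $\cP$ exactly through the faces in $\tau$. Hence $X_\tau f>0$.

For small $c>0$, the rest of $\{F\leq-1+c\}$ lies in the handles $\mathcal H_i$, with $s$ in a compact subset of $(0,1)$. There $\p_sf_1=0$, and
\[
\p_sf=\e_1\big[\sigma'(s)\Delta_{e_i}(y)+\e_2\,O(|\Delta_{e_i}(y)|)\big].
\]
The error bound holds because both $\lambda_\tau(y)$ and $\lambda_\tau(y+e_i)$ are at most $|\Delta_{e_i}(y)|$. So $\p_sf\neq0$ if $\e_2$ is small.

Finally, on $\{-1+c\leq F\leq-1/2\}$ the leafwise gradient of $f_1$ is bounded away from zero. The same holds for $f$ if $\e_1$ is small. After the symmetric modification above $\{F\geq1/2\}$, the function $f$ has no leafwise critical point on almost every leaf. \qed

\end{document}
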